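\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\MA}{\mathsf{MA}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\ZPP}{\mathsf{ZPP}}
\newcommand{\psP}{\mathsf{psP}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\kl}{kl}

\begin{document}

\title{A Short Proof of $\ZPP\not\subseteq\psP$ and $\MA\ne\NP^\BPP$\\ in Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watson (2026) showed that zero-sided-error communication protocols for partial boolean functions cannot always be made pseudodeterministic efficiently, and that $\MA\not\subseteq\NP^\BPP$ in communication complexity. We give short, self-contained proofs of both results, each with a gap of $O(\log N)$ versus $\Omega(\sqrt N)$. In place of query-to-communication lifting and an iterative restriction process, we choose one rectangle that maximizes a potential function and compute a second moment on it.
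\end{abstract}


\section{Introduction} \label{sec:intro}

A randomized protocol for a partial function may behave erratically on inputs that violate the promise. It is called \emph{pseudodeterministic} \cite{GG11,HN12} if it does not: every input, valid or not, has a canonical answer that the protocol gives with high probability. How much communication does this consistency cost? G\"o\"os, Harms, Riazanov, Sofronova, Sokolov, and Yuan \cite{GHRSSY26}, building on Gavinsky's work on parity decision trees \cite{Gav25}, showed that the increase can be exponential. Watson \cite{Wat26} showed that this happens even for a function that has an efficient zero-sided-error protocol.

\begin{theorem} \label{thm:zpp}
In communication complexity, $\ZPP\not\subseteq\psP$. Specifically, some partial function on $N$-bit inputs has zero-sided-error complexity $O(\log N)$ and pseudodeterministic complexity $\Omega(\sqrt N)$.
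\end{theorem}

Consistency is also what distinguishes two ways of combining nondeterminism with randomness. On a $1$-input, an $\MA$ verifier must accept some witness with high probability, and it may treat the other witnesses as it likes. An $\NP^\BPP$ verifier must have a canonical verdict on every witness, as long as the input is valid. Watson \cite{Wat26} separated the two classes, which settled a question from \cite{GPW18}.

\begin{theorem} \label{thm:ma}
In communication complexity, $\MA\not\subseteq\NP^\BPP$. Specifically, some partial function on $N$-bit inputs has $\MA$ complexity $O(\log N)$ and $\NP^\BPP$ complexity $\Omega(\sqrt N)$.
\end{theorem}

Our contribution is a simpler proof of these separations. The proofs in \cite{Wat26}, which give the slightly weaker bound $\Omega(\sqrt{N/\log N})$, compose a query problem with an inner product gadget and rely on a variant of the main technical lemma of \cite{GLMWZ16}. For each theorem, they shrink a rectangle through a sequence of safe and unsafe iterations while maintaining five invariants, and Theorem~\ref{thm:ma} needs a preprocessing phase as well. We use no lifting lemma and no iteration. One extremal argument (Lemma~\ref{lem:rect}) serves both theorems. For Theorem~\ref{thm:ma} we add a version of the classical lower bound for \textsc{Disjointness} (Lemma~\ref{lem:disj}), which we also prove. The only outside facts we need are textbook inequalities of probability and information theory.

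A related line of work concerns the pseudodeterministic complexity of \textsc{Gap Hamming} with a linear gap. Blondal, Hatami, Hatami, Lalov, and Tretiak \cite{BHHLT26} proved an $\Omega(\log\log N)$ bound. Chen, Chakraborty, Pavan, and Vinodchandran \cite{CCPV26} proved an $\Omega(N)$ bound for one-way protocols by an iterative argument without lifting. They also report a two-way $\Omega(N^{2/3})$ bound due to Dahiya, G\"o\"os, Harms, Hatami, Hatami, Lovett, and Yuan. We know that result only from its description in \cite{CCPV26} and cannot compare methods with it. Such bounds do not directly give Theorem~\ref{thm:ma}, because an $\NP^\BPP$ verifier need not be consistent on invalid inputs, and a fixed witness may work for only a tiny fraction of the $1$-inputs.


\subsection{Definitions} \label{sec:def}

We use the models of \cite{Wat26}. Let $F\colon\{0,1\}^N\times\{0,1\}^N\to\{0,1,\bot\}$, and call an input \emph{valid} if its value is not $\bot$. A \emph{randomized protocol} $D$ of cost $d$ is a distribution over deterministic protocols of depth $d$. We also write $D$ for the function that maps an input to its acceptance probability. We say $D$ is \emph{decisive} on an input if this probability is $\le 1/3$ or $\ge 2/3$.

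\begin{itemize}
\item An \emph{$\RP$-type} protocol has $D\ge 2/3$ on $1$-inputs and $D=0$ on $0$-inputs. A \emph{$\ZPP$-type} (zero-sided-error) protocol consists of $\RP$-type protocols for $F$ and for its negation.
\item A \emph{$\psP$-type} (pseudodeterministic) protocol has $D\ge 2/3$ on $1$-inputs and $D\le 1/3$ on $0$-inputs, and is decisive on all inputs.
\item An \emph{$\MA$-type} protocol of cost $d$ is a set $\calD$ of at most $2^d$ randomized protocols of cost $d$. On each $1$-input, some $D\in\calD$ has $D\ge 2/3$. On each $0$-input, every $D\in\calD$ has $D\le 1/3$.
\item An \emph{$\NP^\BPP$-type} protocol (also called $\mathsf{N}\cdot\BPP$-type) is an $\MA$-type protocol in which every $D\in\calD$ is decisive on all valid inputs.
\end{itemize}
Each class contains the families of functions with protocols of cost $\operatorname{polylog}N$ of the given type. Majority voting replaces $1/3$ and $2/3$ by $0.01$ and $0.99$ at the price of a constant factor in the cost.


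\section{Approach} \label{sec:approach}


\subsection{Intuition} \label{sec:intuition}

Alice and Bob hold random sets $x,y\subseteq[n]$ of small constant density $p$, so $|x\cap y|\approx p^2n$. Let $T$ be a set of inputs that is not too small and contains no pair with $|x\cap y|\ge 3p^2n$. We want to show that $T$ is hard to recognize.

The arguments of \cite{Gav25,GHRSSY26,Wat26} alternate two moves. One uses the protocol to pass to a rectangle in which $T$ is denser. The other fixes coordinates so as to push the rectangle toward the forbidden inputs. We keep this idea, but we reward both moves in a single potential function and go straight to a rectangle $R$ that maximizes it. Passing to a rectangle with no further density increment is a standard device; see for example the spread matrices of \cite{KLM24}.

\paragraph{Intuition for $\ZPP\not\subseteq\psP$:} Since the first move does not improve $R$, no cheap protocol can tell a random input of $R\cap T$ from a random input of $R$. Since the second move does not improve $R$, conditioning on $T$ must lower a suitable count of common elements by several standard deviations, so $T$ fills at most a quarter of $R$. A protocol that recognizes $T$ would therefore tell the two distributions apart, and so it cannot be cheap.

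\paragraph{Intuition for $\MA\not\subseteq\NP^\BPP$:} Now $T$ is the set of inputs on which a verifier, with its witness fixed, is more likely to accept than to reject. The verifier is cheap, so by the same reasoning it must be indecisive on much of $R$. Following \cite{Wat26}, we give the input a second part that can make the whole input valid. For us this is a pair of sets $u,v$, and any common element makes the input valid. Running the verifier twice and watching for a disagreement then detects that $u$ and $v$ are disjoint, which no cheap protocol can do on a large rectangle.


\subsection{The rectangle lemma} \label{sec:rect}

Fix $p=10^{-5}$, assume $n$ is sufficiently large, and let $M=p\sqrt n$. We identify subsets of $[n]$ with $n$-bit strings. A \emph{$p$-biased} string has independent bits of mean $p$. Alice's input is a pair $(x,u)$ of subsets of $[n]$, and Bob's is a pair $(y,v)$. Under the distribution $\mu$, the strings $x$ and $y$ are $p$-biased, $(u,v)$ is a uniformly random pair of disjoint sets, and $x$, $y$, $(u,v)$ are independent. (The sets $u,v$ matter only in Section~\ref{sec:ma}.) Probabilities and expectations over inputs refer to $\mu$ unless we say otherwise. Call a pair $(x,y)$, and any input containing it, \emph{heavy} if $|x\cap y|\ge 3p^2n=3M^2$.

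\begin{lemma} \label{lem:rect}
Let $T$ be a set of inputs, none of them heavy, with $\mu(T)\ge e^{-M}$. There is a rectangle $R$ with $\mu(R\cap T)>0$ such that:
\begin{enumerate}
\item[\textup{(a)}] $\mu(R)\ge e^{-pn}$.
\item[\textup{(b)}] $\bigl|\Ex[D\mid R\cap T]-\Ex[D\mid R]\bigr|\le d/M$ for every $d$ and every randomized protocol $D$ of cost $d$.
\item[\textup{(c)}] $\mu(T\mid R)\le 1/4$.
\end{enumerate}
\end{lemma}

We first recall two facts about the relative entropy $\kl(s,r)=s\ln\frac sr+(1-s)\ln\frac{1-s}{1-r}$. As a function of $s$, it has minimum $0$ at $s=r$ and second derivative $1/(s(1-s))$, so
\begin{equation} \label{eq:kl}
\kl(s,p)\ge p/8\ \text{ if }s\notin[p/2,2p],\qquad\quad \kl(s,1/2)\ge 1/18\ \text{ if }s\notin[1/3,2/3].
\end{equation}
Next, suppose the bits $z_1,\dots,z_m$ are independent given a random variable $S$, with conditional means $r_i=r_i(S)$. For an event $Q$, let $s_i=\Pr[z_i=1\mid Q,S,z_{<i}]$. Conditioning on $Q$ multiplies probabilities by at most $1/\Pr[Q]$, so the chain rule for relative entropy gives
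\begin{equation} \label{eq:chain}
\textstyle\sum_i\Ex\bigl[\kl(s_i,r_i)\bigm|Q\bigr]~\le~\ln(1/\Pr[Q]).
\end{equation}
By convexity, \eqref{eq:chain} still holds if $s_i$ is conditioned on only a part of $S$, provided this part determines $r_i$.

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Say a rectangle $Q$ \emph{pins} the coordinate $i$ if $x_i=y_i=1$ throughout $Q$, and let $w(Q)$ be the number of coordinates it pins. Among rectangles of positive measure, let $R=A\times B$ maximize
\[
\Phi(Q)~=~\mu(Q)\cdot\mu(T\mid Q)^M\cdot\Lambda^{w(Q)},\qquad\text{where }\Lambda=e^{100}/p^2.
\]
Comparing $R$ with the rectangle of all inputs gives $\Phi(R)\ge e^{-M^2}$. In particular $\mu(R\cap T)>0$, so $R$ contains an input that is not heavy, and hence $w(R)\le 3M^2$. Let $\sigma$ be $\mu$ conditioned on $R$, and let $\tau$ be $\mu$ conditioned on $R\cap T$. For a rectangle $Q\subseteq R$ we have $\mu(T\mid Q)/\mu(T\mid R)=\tau(Q)/\sigma(Q)$, so $\Phi(Q)\le\Phi(R)$ rearranges to
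\begin{equation} \label{eq:max}
\tau(Q)~\le~\sigma(Q)^{1-1/M}\cdot\Lambda^{-(w(Q)-w(R))/M}.
\end{equation}
This holds trivially when $\sigma(Q)=0$ too. Note that $w(Q)\ge w(R)$.

\medskip\noindent\textbf{Part (a):} From $\mu(R)\Lambda^{w(R)}\ge\Phi(R)\ge e^{-M^2}$ and $\ln\Lambda\le 124$ we get
\begin{equation} \label{eq:size}
\ln(1/\mu(R))~\le~M^2+w(R)\ln\Lambda~\le~373p^2n~\le~pn.
\end{equation}

\medskip\noindent\textbf{Part (b):} We may assume $d\le M$. A deterministic protocol $P$ of depth $d$ partitions $R$ into at most $2^d$ rectangles $Q$, on each of which its output is constant. By \eqref{eq:max} and concavity,
\[
\Ex_\tau P-\Ex_\sigma P~=\sum_{\text{accepting }Q}\bigl(\tau(Q)-\sigma(Q)\bigr)~\le~\sum_{\text{all }Q}\bigl(\sigma(Q)^{1-1/M}-\sigma(Q)\bigr)~\le~2^{d/M}-1~\le~d/M.
\]
The same holds for $1-P$. Now average over $P\sim D$.

\medskip\noindent\textbf{Part (c):} For $(x,u)\in A$, let $a_i$ be the probability that a $p$-biased string $x'$ has $x'_i=1$, given $x'_{<i}=x_{<i}$ and $(x',u)\in A$. Define $b_i$ likewise for $(y,v)\in B$. Since $R$ is a rectangle, under $\sigma$ the bits $x_i$ and $y_i$ are independent given the \emph{history} $(u,v,x_{<i},y_{<i})$, with means $a_i$ and $b_i$. Alice knows $a_i$ and Bob knows $b_i$, so
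\[
Q_i~=~\{\text{inputs in $R$ with $x_i=y_i=1$ and $a_i,b_i\le 2p$}\}
\]
is a rectangle. Its $\sigma$-probability given the history is
\[
h_i~=~a_i\ind_{a_i\le 2p}\cdot b_i\ind_{b_i\le 2p}~\le~4p^2.
\]
Let $Z=\sum_i\ind_{Q_i}$ and $H=\sum_ih_i$. The terms $\ind_{Q_i}-h_i$ are martingale differences under $\sigma$, each of variance at most $4p^2$. Hence
\begin{equation} \label{eq:var}
\Ex_\sigma Z=\Ex_\sigma H\qquad\text{and}\qquad\Ex_\sigma\bigl[(H-Z)^2\bigr]\le 4p^2n=4M^2.
\end{equation}
We show that this common mean is large, and that conditioning on $T$ lowers $Z$ by more than it lowers $H$.

\emph{The mean is at least $M^2/8$.} Apply \eqref{eq:chain} to the bits of $x$ and $y$, with $S=(u,v)$. With \eqref{eq:size}, this gives
\[
\textstyle\sum_i\Ex_\sigma\bigl[\kl(a_i,p)+\kl(b_i,p)\bigr]~\le~M^2+w(R)\bigl(100+2\ln(1/p)\bigr).
\]
Each pinned coordinate contributes exactly $2\ln(1/p)$ to the left side, so the others contribute at most $301M^2$ in total. By \eqref{eq:kl}, the expected number of $i$ with $a_i$ or $b_i$ outside $[p/2,2p]$ is at most $w(R)+301M^2/(p/8)\le n/2$. Every other $i$ has $h_i\ge p^2/4$, so $\Ex_\sigma H\ge p^2n/8=M^2/8$.

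\emph{$Z$ drops by at least $12M$.} If $R$ pins $i$, then $a_i=1$ and $Q_i$ is empty. Otherwise $w(Q_i)\ge w(R)+1$. Either way, $\tau(Q_i)\le\sigma(Q_i)^{1-1/M}\Lambda^{-1/M}$ by \eqref{eq:max}. Summing over $i$ and using concavity,
\[
\Ex_\tau Z~\le~\bigl(\Lambda\cdot\Ex_\sigma Z/n\bigr)^{-1/M}\cdot\Ex_\sigma Z~\le~e^{-97/M}\cdot\Ex_\sigma Z,
\]
because $\Lambda\cdot\Ex_\sigma Z/n\ge e^{100}/8\ge e^{97}$. Thus $\Ex_\sigma Z-\Ex_\tau Z\ge(1-e^{-97/M})M^2/8\ge 12M$, as $M$ is large.

\emph{$H$ drops by at most $8M$.} On $R$, the function $h_i/(4p^2)$ is the acceptance probability of a protocol of cost $2$: Alice sends a random bit of mean $a_i\ind_{a_i\le 2p}/(2p)$, Bob independently does the same with $b_i$, and they accept if both bits are $1$. By part (b), $\Ex_\sigma H-\Ex_\tau H\le n\cdot 4p^2\cdot 2/M=8M$.

Together these give $\Ex_\tau[H-Z]\ge 4M$. By \eqref{eq:var},
\[
4M^2~\ge~\Ex_\sigma\bigl[(H-Z)^2\bigr]~\ge~\sigma(T)\cdot\Ex_\tau\bigl[(H-Z)^2\bigr]~\ge~\sigma(T)\cdot 16M^2,
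\]
so $\mu(T\mid R)=\sigma(T)\le 1/4$.
\end{proof}


\section{\texorpdfstring{$\ZPP\not\subseteq\psP$}{ZPP is not in psP}} \label{sec:zpp}

The function for Theorem~\ref{thm:zpp} has two symmetric halves, as in \cite{Wat26}. To remove the error, we promise that one half has no misleading samples at all, in the spirit of the passage from two-sided to one-sided error in \cite{BF99}.

A \emph{window} is one of the $n$ cyclic intervals of length $k=\lceil p^{-4}\ln n\rceil$ in $[n]$. It is \emph{crowded} for $(x,y)$ if it contains more than $2p^2k$ elements of $x\cap y$. Call $(x,y)$ \emph{light} if no window is crowded. For independent $p$-biased $x$ and $y$, Hoeffding's inequality shows that each window is crowded with probability at most $e^{-2p^4k}\le n^{-2}$, so $(x,y)$ is light with probability at least $1/2$. For a heavy pair, the average window contains at least $3p^2k$ elements of $x\cap y$, so at least a $p^2$ fraction of the windows are crowded.

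Give Alice $x,x'\subseteq[n]$ and Bob $y,y'\subseteq[n]$, so that $N=2n$, and define
\[
F(xx',yy')~=~\begin{cases}1&\text{if $(x,y)$ is light and $(x',y')$ is heavy,}\\0&\text{if $(x,y)$ is heavy and $(x',y')$ is light,}\\\bot&\text{otherwise.}\end{cases}
\]

\paragraph{$F\in\ZPP$:} The players sample $2/p^2$ windows and exchange their bits in those windows, at cost $O(\log n)$. Accepting iff a sampled window is crowded for $(x',y')$ is an $\RP$-type protocol for $F$. Using $(x,y)$ instead gives one for the negation of $F$.

\paragraph{$F\notin\psP$:} Consider a $\psP$-type protocol of cost $d$. Draw all four strings independently and $p$-biased, and condition on both pairs being light. We may assume that the canonical answer is then $1$ with probability at least $1/2$, since swapping the two pairs and negating the output gives another $\psP$-type protocol for $F$. By averaging, we can fix a light pair $(x',y')$ for which this remains true.

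Let $D$ be the resulting protocol on $(x,y)$, which ignores $u$ and $v$, and let $T=\{D\ge 2/3\}$. Then $\mu(T)\ge 1/4$, no input in $T$ is heavy, and $D\le 1/3$ outside $T$. For the rectangle $R$ from Lemma~\ref{lem:rect},
\[
\frac dM~\ge~\Ex[D\mid R\cap T]-\Ex[D\mid R]~=~\bigl(1-\mu(T\mid R)\bigr)\bigl(\Ex[D\mid R\cap T]-\Ex[D\mid R\setminus T]\bigr)~\ge~\frac34\cdot\frac13.
\]
Thus $d\ge M/4=\Omega(\sqrt N)$, which proves Theorem~\ref{thm:zpp}. \qed


\section{\texorpdfstring{$\MA\not\subseteq\NP^\BPP$}{MA is not in NP\textasciicircum BPP}} \label{sec:ma}

For Theorem~\ref{thm:ma} we need to know that \textsc{Disjointness} stays hard inside any large rectangle. We prove this at the end of the section.

\begin{lemma} \label{lem:disj}
Let $R$ be a rectangle with $\mu(R)\ge e^{-pn}$. Let $D^*$ be a randomized protocol of cost at most $pn$ such that $D^*\le\varepsilon$ on every input with $u\cap v\ne\emptyset$. Then $\Ex[D^*\mid R]\le 8\varepsilon+0.01$.
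\end{lemma}

With $N=2n$, define
\[
F(xu,yv)~=~\begin{cases}1&\text{if $|x\cap y|\le 2p^2n$ or $u\cap v\ne\emptyset$,}\\0&\text{if $|x\cap y|\ge 3p^2n$ and $u\cap v=\emptyset$,}\\\bot&\text{otherwise.}\end{cases}
\]

\paragraph{$F\in\MA$:} For each $j\in[n]$, take the protocol that accepts iff $u_j=v_j=1$. Add one protocol that samples a large constant number of coordinates and accepts iff at most a $2.5p^2$ fraction of them lie in $x\cap y$. These $n+1$ protocols form an $\MA$-type protocol of cost $O(\log n)$.

\paragraph{$F\notin\NP^\BPP$:} Suppose $\calD$ is an $\NP^\BPP$-type protocol for $F$ that has cost $d\le M/20$ after its error has been reduced to $0.01$. By Markov's inequality, the $1$-inputs have measure at least $1/2$ under $\mu$. So for some $D\in\calD$, the set
\[
T~=~\{\text{inputs with $u\cap v=\emptyset$ and $D\ge 1/2$}\}
\]
has $\mu(T)\ge 2^{-d-1}\ge e^{-M}$. No input in $T$ is heavy, since it would be a $0$-input. Take $R$ from Lemma~\ref{lem:rect}. By part (b), $\Ex[D\mid R]\ge 1/2-d/M\ge 0.45$.

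Let $D^*$ run $D$ twice independently and accept iff the two outputs differ, so $D^*=2D(1-D)$. Wherever $D<1/2$ we have $D\le D^*$, so $D\le\ind_T+D^*$ on the support of $\mu$. By part (c),
\[
\Ex[D^*\mid R]~\ge~0.45-0.25~=~0.2.
\]
On the other hand, every input with $u\cap v\ne\emptyset$ is valid, so on such inputs $D\le 0.01$ or $D\ge 0.99$, and hence $D^*\le 0.02$. The cost of $D^*$ is $2d\le pn$, so part (a) and Lemma~\ref{lem:disj} give $\Ex[D^*\mid R]\le 0.17$. This contradiction shows that $d>M/20=\Omega(\sqrt N)$, which proves Theorem~\ref{thm:ma}. \qed

\medskip
The proof of Lemma~\ref{lem:disj} is the familiar entropy argument for \textsc{Disjointness} \cite{Razb92,BJKS04,RY20}. We apply it both to the leaves of the protocol and to $R$ itself.

\begin{proof}[Proof of Lemma~\ref{lem:disj}]
Pick $j\in[n]$ uniformly and independently of the input, and call $C=(j,x,y,u_{<j},v_{>j})$ the \emph{context}. Let $\pi_C$ be the distribution obtained by drawing an input from $\mu$ given $C$ and then replacing $u_j$ and $v_j$ by fresh fair coins. Let $I$ be the event $u_j=v_j=1$. Under $\mu$ the pairs $(u_i,v_i)$ are independent and uniform on $\{00,01,10\}$, so conditioning $\pi_C$ on the complement of $I$ recovers $\mu$ given $C$.

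The context reveals one bit of each pair $(u_i,v_i)$ with $i\ne j$. Hence the two players' inputs are independent under $\pi_C$, and they remain so after conditioning on a rectangle $Q$. Let $\alpha$ and $\beta$ be the means of $u_j$ and $v_j$ under $\pi_C$ given $Q$. Say $Q$ is \emph{fair} in the context $C$ if $\pi_C(Q)>0$ and $\alpha,\beta\in[1/3,2/3]$.

\medskip\noindent\textbf{Large rectangles are usually fair:} Fix a rectangle $Q$ with $\mu(Q)>0$. Apply \eqref{eq:chain} to $u_1,\dots,u_n$ with $S=(x,y,v)$, dropping $v_{<j}$ from the conditioning in the $j$th term. When $v_j=0$, that term is $\kl(\alpha,1/2)$. Do the same for $v_n,\dots,v_1$ with $S=(x,y,u)$, dropping $u_{>j}$. Adding the two bounds,
\[
\Ex[L\mid Q]~\le~\frac2n\ln\frac1{\mu(Q)},\qquad\text{where }L=(1-v_j)\kl(\alpha,1/2)+(1-u_j)\kl(\beta,1/2).
\]
If $Q$ is unfair in $C$, then \eqref{eq:kl} gives $\Ex[L\mid Q,C]\ge 1/54$. Indeed, if $\alpha$ and $\beta$ are both outside $[1/3,2/3]$, then $L\ge 1/18$ because $u_jv_j=0$. If only one of them is outside, say $\alpha$, then $L\ge 1/18$ whenever $v_j=0$, and this has conditional probability $(1-\beta)/(1-\alpha\beta)\ge 1/3$. Therefore
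\begin{equation} \label{eq:fair}
\Pr[\,Q\text{ is unfair in }C\mid Q\,]~\le~\frac{108}n\ln\frac1{\mu(Q)}.
\end{equation}

Now draw an input from $\mu$ given $R$, and independently draw $P\sim D^*$. The protocol $P$ partitions $R$ into at most $2^{pn}$ rectangles, which we call \emph{leaves}. For each $P$, the leaf $Q$ containing the input has entropy at most $pn$, so the expectation of $\ln(1/\mu(Q))=\ln(1/\mu(R))+\ln(1/\mu(Q\mid R))$ is at most $2pn$. By \eqref{eq:fair}, both $R$ and this leaf are fair except with probability $108p+216p\le 0.01$.

\medskip\noindent\textbf{Fair leaves rarely accept:} Fix a context $C$ in which $R$ is fair. Every fair rectangle $Q$ has $\pi_C(I\mid Q)=\alpha\beta\in[1/9,4/9]$, so $\pi_C(Q\cap I)\le\pi_C(Q\setminus I)\le 8\pi_C(Q\cap I)$. Since $D^*\le\varepsilon$ on $I$,
\[
\Ex_P\sum_{\substack{\text{fair accepting}\\\text{leaves }Q}}\pi_C(Q\setminus I)~\le~8\,\Ex_P\sum_{\substack{\text{accepting}\\\text{leaves }Q}}\pi_C(Q\cap I)~\le~8\varepsilon\,\pi_C(R\cap I)~\le~8\varepsilon\,\pi_C(R\setminus I).
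\]
Dividing by $\pi_C(R\setminus I)$ shows that, given $R$ and $C$, the input lands in a fair accepting leaf with probability at most $8\varepsilon$. Averaging over $C$ and adding the probability that $R$ or the leaf is unfair, we get $\Ex[D^*\mid R]\le 8\varepsilon+0.01$.
\end{proof}


\section*{AI usage statement}

The proofs and text of this paper were produced by an AI system.

\small
\begin{thebibliography}{99}

\bibitem{BJKS04}
Ziv Bar-Yossef, T.~S. Jayram, Ravi Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{Journal of Computer and System Sciences}, 68(4):702--732, 2004.

\bibitem{BHHLT26}
Ari Blondal, Hamed Hatami, Pooya Hatami, Chavdar Lalov, and Sivan Tretiak.
Borsuk--Ulam and replicable learning of large-margin halfspaces.
In \emph{Proceedings of the 58th STOC}, pages 529--540, 2026.

\bibitem{BF99}
Harry Buhrman and Lance Fortnow.
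One-sided versus two-sided error in probabilistic computation.
In \emph{Proceedings of the 16th STACS}, pages 100--109, 1999.

\bibitem{CCPV26}
Michael Chen, Sourav Chakraborty, A.~Pavan, and N.~V. Vinodchandran.
Pseudodeterministic approximation of frequency moments requires linear space.
arXiv:2612.17953, 2026.

\bibitem{GG11}
Eran Gat and Shafi Goldwasser.
Probabilistic search algorithms with unique answers and their cryptographic applications.
ECCC Technical Report TR11-136, 2011.

\bibitem{Gav25}
Dmytro Gavinsky.
Unambiguous parity-query complexity.
\emph{Random Structures and Algorithms}, 66(3), 2025.

\bibitem{GHRSSY26}
Mika G\"o\"os, Nathaniel Harms, Artur Riazanov, Anastasia Sofronova, Dmitry Sokolov, and Weiqiang Yuan.
Pseudodeterministic communication complexity.
In \emph{Proceedings of the 58th STOC}, pages 2030--2039, 2026. arXiv:2511.04794.

\bibitem{GLMWZ16}
Mika G\"o\"os, Shachar Lovett, Raghu Meka, Thomas Watson, and David Zuckerman.
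Rectangles are nonnegative juntas.
\emph{SIAM Journal on Computing}, 45(5):1835--1869, 2016.

\bibitem{GPW18}
Mika G\"o\"os, Toniann Pitassi, and Thomas Watson.
The landscape of communication complexity classes.
\emph{Computational Complexity}, 27(2):245--304, 2018.

\bibitem{HN12}
Trinh Huynh and Jakob Nordstr\"om.
On the virtue of succinct proofs: Amplifying communication complexity hardness to time-space trade-offs in proof complexity.
In \emph{Proceedings of the 44th STOC}, pages 233--248, 2012.

\bibitem{KLM24}
Zander Kelley, Shachar Lovett, and Raghu Meka.
Explicit separations between randomized and deterministic number-on-forehead communication.
In \emph{Proceedings of the 56th STOC}, 2024. arXiv:2308.12451.

\bibitem{RY20}
Anup Rao and Amir Yehudayoff.
\emph{Communication Complexity and Applications}.
Cambridge University Press, 2020.

\bibitem{Razb92}
Alexander Razborov.
On the distributional complexity of disjointness.
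\emph{Theoretical Computer Science}, 106(2):385--390, 1992.

\bibitem{Wat26}
Thomas Watson.
Pseudodeterminism and $\MA\ne\NP^\BPP$ in communication complexity.
arXiv:2608.26425, 2026.

\end{thebibliography}

\end{document}
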